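\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[hmargin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EG}{\underline{E}G}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\re}{Re}

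\begin{document}

\title[The Exel-Loring formula in all degrees]{Quasi-representations of discrete groups and the Exel-Loring formula in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-representation of a discrete group $G$ in a tracial $C^*$-algebra assigns real numbers to classes in $K_0(\ell^1(G))$. The Exel-Loring formula, and its extensions by Carri\'on and Dadarlat, express these numbers as traces of logarithms when the class comes from two-dimensional homology.

We give a formula for every class in the image of the Baum-Connes assembly map of an arbitrary countable group. In each even degree the logarithm is replaced by an explicit cocycle, built from traces of products of values of the quasi-representation with universal rational weights. Elements of finite order contribute through their centralizers. For torsion-free groups, and suitable representing idempotents, the formula holds for any defect less than $1/4$. As an application, the invariants of degree $2k$ vanish for asymptotic representations in the Schatten $p$-norm if $p\le k$, and this bound is sharp.
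\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable discrete group and $A$ a unital $C^*$-algebra with a trace $\tau$. A map $\pi\colon G\to U(A)$ that is nearly multiplicative on a large finite set carries a given class $y\in K_0(\ell^1(G))$ to a class $\pi_\sharp(y)\in K_0(A)$. The numbers $\tau(\pi_\sharp(y))$ are the basic obstructions to perturbing $\pi$ to a representation. When $y$ is assembled from a homology class of $G$, one would like to obtain $\tau(\pi_\sharp(y))$ by evaluating an explicit cochain on a cycle.

For $G=\Z^2$ and $A=M_d(\C)$ this is what the formula of Exel and Loring \cite{EL91} does. Dadarlat \cite{Dad12} extended it to surface groups, using a form of the index theorem of Connes, Gromov and Moscovici \cite{CGM90}. Carri\'on and Dadarlat \cite{CD13} then allowed any tracial $C^*$-algebra. For the group of a surface $\Sigma_g$, with its usual generators, their theorem reads
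\begin{equation}\label{eq:CD}
\tau\big(\pi_\sharp(\mu[\Sigma_g])\big)=\pm\frac1{2\pi i}\,\tau\Big(\log\prod_{j=1}^g[\pi(\alpha_j),\pi(\beta_j)]\Big),
\end{equation}
with a sign that depends on the orientation. Later Dadarlat \cite{Dad22} deduced the corresponding formula for every class in $H_2(G,\Z)$ and every $G$. The closest result to ours is due to Dadarlat and Glebe \cite{DG25}. They compute the first Chern class of the bundle associated with a matrix-valued quasi-representation, and they compute the whole Chern character when the quasi-representation is projective, in which case it is determined by the rank and the first Chern class.

The higher classes carry essential information. For torsion-free amenable groups the $K$-theory class of the bundle determines a quasi-representation up to stable equivalence \cite{DG25,Wil26}, and Weinberger, Wu and Yu \cite{WWY26} treat groups with torsion by means of equivariant $K$-theory. To our knowledge, however, no analogue of \eqref{eq:CD} was available above degree two for general quasi-representations.

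In this paper we obtain one in every degree, and we include the contribution of torsion. Let $x$ be a class in the equivariant $K$-homology of the classifying space for proper actions. Its Chern character is represented by $2k$-cycles $c_{h,k}$ of the centralizers of the elements $h$ of finite order. We show that
\[
\tau\big(\pi_\sharp(\mu(x))\big)=\sum_{h}\ \sum_{k\ge0}\ \sum_{\zeta^{|h|}=1}\zeta\,\big\langle \ch_k(\pi_{h,\zeta}),c_{h,k}\big\rangle .
\]
Here $\pi_{h,\zeta}$ is an average of translates of $\pi$, and $\ch_k$ is given by the explicit formula \eqref{eq:ch}, which in degree two sums to a logarithm. The precise statement is Theorem~\ref{thm:main}. The theorem also replaces the unspecified constant of \cite{CD13} by a universal one: for torsion-free groups, any defect below $1/4$ is allowed once the idempotents representing $\mu(x)$ are chosen properly. Theorem~\ref{thm:leading} identifies the leading term of $\ch_k$. It yields a trace formula for $2k$ almost commuting unitaries, and a sharp vanishing theorem for Schatten norms.

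Several of the ideas we use come from elsewhere. Cocycles for characteristic classes are obtained by integration over simplices in \cite{Dup76}, and for lattice gauge fields in \cite{PS90}. The signed count of subwords in \eqref{eq:W} appears in the formulas of Igusa \cite{Igu04} and of Mn\"ev and Sharygin \cite{MS16} for circle bundles. Traces of products of defects are familiar from cyclic cohomology \cite{Qui88}, and antisymmetrized products of almost commuting operators go back to Helton and Howe \cite{HH75}. The finite-dimensional picture of $K$-homology in Section~\ref{sec:mish} is taken from \cite{Dad14}, and the decomposition over conjugacy classes is due to L\"uck \cite{Luc02} and Matthey \cite{Mat04}.

Section~\ref{sec:main} introduces the cochains and states the results. In Section~\ref{sec:mish} we push forward the Mishchenko line bundle and prove an index theorem with a universal constant. Section~\ref{sec:chern} is the technical core: there we compute the Chern character of the push-forward. Section~\ref{sec:leading} extracts its leading term, and Section~\ref{sec:proof} completes the proofs.

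\section{The main result}\label{sec:main}

Throughout, $G$ is a countable discrete group and $A$ is a unital $C^*$-algebra. A \emph{trace} $\tau$ on $A$ is a positive tracial linear functional, not necessarily normalized. We extend it to matrices by summing over the diagonal, and put $\|a\|_p=\tau(|a|^p)^{1/p}$.

\begin{definition}
For a map $\pi\colon G\to A$ write $\omega(s,t)=\pi(s)\pi(t)-\pi(st)$. Let $\cF\subset G$ be finite and $\epsilon>0$. We call $\pi$ an \emph{$(\cF,\epsilon)$-map} if $\|\pi(g)\|\le1$ for all $g\in G$ and $\|\omega(s,t)\|\le\epsilon$ for all $s,t\in\cF$. It is an \emph{$(\cF,\epsilon)$-representation}, or a \emph{quasi-representation}, if moreover its values are unitary and $\pi(1)=1$.
\end{definition}

\subsection{Pushing forward}
Let $\chi$ be the characteristic function of $\{\re z>1/2\}$. On the line $\re z=1/2$ we have $|z-z^2|\ge1/4$. Hence $\chi(a)$ is a well-defined idempotent whenever $a$ is an element of a Banach algebra with $\|a^2-a\|<1/4$.

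An $(\cF,\epsilon)$-map $\pi$ extends to a linear contraction $\ell^1(G)\to A$, and then to matrices. If $q$ is an idempotent matrix over $\ell^1(G)$ and $\|\pi(q)^2-\pi(q)\|<1/4$, set
\[
\pi_\sharp(q)=[\chi(\pi(q))]\in K_0(A).
\]
For fixed $q$ this is defined once $\cF$ is large and $\epsilon$ is small.

\subsection{The assembly map}\label{sub:assembly}
Let $\mu\colon RK_0^G(\EG)\to K_0(C^*(G))$ be the full assembly map \cite{BCH94}. We also write $\mu$ for its composition with the canonical map $RK_0(BG)\to RK_0^G(\EG)$. We say that idempotent matrices $q_0,q_1$ over $\ell^1(G)$ \emph{represent} $\mu(x)$ if $[q_0]-[q_1]$ has image $\mu(x)$ in $K_0(C^*(G))$. This is the case if $[q_0]-[q_1]$ is the image of $x$ under the $\ell^1$-assembly map of Lafforgue \cite{Laf02}, which is the setting of \cite{CD13}.

The homology Chern character $\ch\colon RK_0(BG)\to\bigoplus_kH_{2k}(G,\Q)$ is a rational isomorphism. We normalize it, on any finite complex, by $\langle x,[E]\rangle=\langle\ch E,\ch x\rangle$ for vector bundles $E$.

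Let $h\in G$ have finite order $|h|$ and centralizer $Z_h$. For $\zeta^{|h|}=1$ put
\[
E_{h,\zeta}=\frac1{|h|}\sum_{r=1}^{|h|}\zeta^{-r}h^r .
\]
This is a central projection of $\C[Z_h]$, so $\iota_{h,\zeta}(a)=E_{h,\zeta}\,a$ defines homomorphisms $\ell^1(Z_h)\to\ell^1(G)$ and $C^*(Z_h)\to C^*(G)$. Let $\lambda_{h,\zeta}\colon RK_0(BZ_h)\to RK_0^G(\EG)$ be the external product with $[E_{h,\zeta}]\in K_0(\C[\langle h\rangle])\cong K_0^{\langle h\rangle}(\mathrm{pt})$, followed by the map induced by the multiplication $Z_h\times\langle h\rangle\to G$. The full assembly map is natural for group homomorphisms \cite{Val03} and respects external products, so
\begin{equation}\label{eq:nat}
\mu\circ\lambda_{h,\zeta}=(\iota_{h,\zeta})_*\circ\mu .
\end{equation}
By \cite{Luc02,Mat04}, the map
\begin{equation}\label{eq:deloc}
\bigoplus_{h}RK_0(BZ_h)\otimes\C\longrightarrow RK_0^G(\EG)\otimes\C,\qquad (x_h)\longmapsto\sum_h\sum_{\zeta^{|h|}=1}\zeta\,\lambda_{h,\zeta}(x_h)
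\end{equation}
is an isomorphism. Here and below, $h$ runs over a fixed set of representatives of the conjugacy classes of elements of finite order. If $x$ is the image of $(x_h)$, its \emph{delocalized Chern character} is $(\ch x_h)\in\bigoplus_{h,k}H_{2k}(Z_h,\C)$.

For $\pi\colon G\to A$ we define $\pi_{h,\zeta}\colon Z_h\to A$ by $\pi_{h,\zeta}(g)=\pi(E_{h,\zeta}\,g)$. In particular $\pi_{1,1}=\pi$.

\subsection{The cochains}
The \emph{defect} of a matrix $U=(u_{ij})_{0\le i,j\le n}$ over $A$ is the number $\max_{i,j,l}\|u_{ij}u_{jl}-u_{il}\|$.

Let $n=2k$. Consider words $\gamma=(i_1,\dots,i_m)$ in the letters $0,\dots,n$ in which every letter $j$ occurs, say $m_j\ge1$ times. Put
\[
\sg(\gamma)=\sum_{r_0<\dots<r_n}\sgn(i_{r_0},\dots,i_{r_n}),
\]
where $\sgn$ is the sign of a permutation of $0,\dots,n$, and is zero on a sequence with a repeated letter. Summing over all such words of length $m$, define
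\begin{equation}\label{eq:W}
W_m(U)=\sum_{\gamma}\frac{(m_0-1)!\cdots(m_n-1)!}{m!}\,\sg(\gamma)\;\tau(u_{i_1i_2}u_{i_2i_3}\cdots u_{i_mi_1}),
\end{equation}
and set
\begin{equation}\label{eq:ch}
\ch_k(U)=\frac{k!}{(2k)!\,(2\pi i)^k}\ \lim_{L\to\infty}\frac{(2L+1)!}{(L!)^2}\sum_{r=0}^L\frac{(-1)^r}{L+r+1}\binom Lr W_{L+r+1}(U).
\end{equation}
If the defect of $U$ is less than $1/4$, the limit exists and is approached geometrically fast. We prove this in Proposition~\ref{prop:loops}, which also gives a closed form.

Given a simplex $[g_1|\cdots|g_{n}]$ of the bar complex of $G$, let $\bar g_0=1$ and $\bar g_j=g_1\cdots g_j$. For $\pi\colon G\to A$ put
\[
\ch_k(\pi)[g_1|\cdots|g_{2k}]=\ch_k\Big(\big(\pi(\bar g_i^{-1}\bar g_j)\big)_{0\le i,j\le 2k}\Big),
\]
and write $\langle\ch_k(\pi),c\rangle$ for the linear extension to chains $c$. We say that $\cF$ \emph{supports} $c$ if it contains all the elements $\bar g_i^{-1}\bar g_j$ for all simplices occurring in $c$. In that case $\langle\ch_k(\pi),c\rangle$ is defined for every $(\cF,\epsilon)$-map with $\epsilon<1/4$.

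\subsection{Statement of the main result}
In the next theorem, all but finitely many of the cycles are understood to be zero.

\begin{theorem}\label{thm:main}
Let $G$ be a countable discrete group.
\begin{enumerate}
\item Let $x\in RK_0^G(\EG)$, let $q_0,q_1$ represent $\mu(x)$, and let $c_{h,k}$ be $2k$-cycles of $Z_h$ representing the delocalized Chern character of $x$. There are a finite set $\cF\subset G$ and $\epsilon>0$ such that, for every unital $C^*$-algebra $A$ with a trace $\tau$ and every $(\cF,\epsilon)$-representation $\pi\colon G\to U(A)$,
\begin{equation}\label{eq:main}
\tau\big(\pi_\sharp(q_0)-\pi_\sharp(q_1)\big)=\sum_h\sum_{k\ge0}\ \sum_{\zeta^{|h|}=1}\zeta\,\big\langle\ch_k(\pi_{h,\zeta}),c_{h,k}\big\rangle .
\end{equation}
\item Let $x\in RK_0(BG)$, let $c_k$ be $2k$-cycles of $G$ representing $\ch x$, and let $\epsilon\in(0,1/4)$ be arbitrary. There are idempotents $q_0,q_1$ representing $\mu(x)$ and a finite set $\cF\subset G$ such that, for every $(A,\tau)$ and every $(\cF,\epsilon)$-map $\pi\colon G\to A$, the classes $\pi_\sharp(q_0)$ and $\pi_\sharp(q_1)$ are defined and
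\begin{equation}\label{eq:free}
\tau\big(\pi_\sharp(q_0)-\pi_\sharp(q_1)\big)=\sum_{k\ge0}\big\langle\ch_k(\pi),c_k\big\rangle .
\end{equation}
\end{enumerate}
\end{theorem}

If $G$ is torsion-free, part (2) applies to every class in $RK_0^G(\EG)$. If the $\ell^1$-assembly map is onto, as it is for amenable groups and for discrete subgroups of semisimple Lie groups \cite{Laf02}, then \eqref{eq:main} computes $\tau\circ\pi_\sharp$ on all of $K_0(\ell^1(G))$.

\begin{remark}\label{rem:surface}
Let $\pi$ be a quasi-representation with $\pi(g^{-1})=\pi(g)^*$. Proposition~\ref{prop:log} shows that
\[
\ch_1(\pi)[s|t]=-\frac1{2\pi i}\,\tau\big(\log(\pi(s)\pi(t)\pi(st)^*)\big).
\]
Suppose that the products $I_j=[\alpha_1,\beta_1]\cdots[\alpha_j,\beta_j]$ satisfy $I_g=1$ in $G$, and put $I_0=1$. The associated $2$-cycle is
\[
c=\sum_{j=1}^g\Big([I_{j-1}|\alpha_j]+[I_{j-1}\alpha_j|\beta_j]-[I_j\beta_j|\alpha_j]-[I_j|\beta_j]\Big).
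\]
Since $\tau\circ\log$ is additive near $1$ \cite{HS84}, the sum $\langle\ch_1(\pi),c\rangle$ telescopes to $-\frac1{2\pi i}\tau(\log\prod_j[\pi(\alpha_j),\pi(\beta_j)])$ for sufficiently multiplicative $\pi$. The condition on inverses can be arranged on any finite set by a small perturbation. Thus Theorem~\ref{thm:main} contains \eqref{eq:CD} and the formula of \cite{Dad22}. Sign conventions vary among these papers; see \cite[Section~2]{Dad22}.
\end{remark}

In higher degrees there is a simple first approximation to $\ch_k$. Define
\[
\Phi_k(\pi)[g_1|\cdots|g_{2k}]=\tau\big(\omega(g_1,g_2)\,\omega(g_3,g_4)\cdots\omega(g_{2k-1},g_{2k})\,\pi(g_1\cdots g_{2k})^*\big).
\]

\begin{theorem}\label{thm:leading}
Let $k\ge1$ and let $c$ be a $2k$-cycle of $G$. There are a finite set $\cF\subset G$ and a constant $C$ such that, for every $(A,\tau)$ and every $(\cF,1/5)$-representation $\pi\colon G\to U(A)$,
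\[
\Big|\langle\ch_k(\pi),c\rangle-\frac1{k!}\Big(\frac i{2\pi}\Big)^k\langle\Phi_k(\pi),c\rangle\Big|\le C\max_{s,t\in\cF}\|\omega(s,t)\|_{k+1}^{k+1}
\]
and
\[
|\langle\ch_k(\pi),c\rangle|\le C\max_{s,t\in\cF}\|\omega(s,t)\|_k^k .
\]
\end{theorem}

Let $a_1,\dots,a_{2k}$ be the standard generators of $\Z^{2k}$. The cycle
\[
c_{\T}=\sum_{\sigma\in S_{2k}}\sgn(\sigma)\,[a_{\sigma(1)}|\cdots|a_{\sigma(2k)}]
\]
represents the Chern character of a $K$-homology fundamental class of $\T^{2k}=B\Z^{2k}$. Let $\beta$ be the assembly of this class, with fixed representing idempotents. Unitaries $u_1,\dots,u_{2k}$ define a map $\pi(a_1^{r_1}\cdots a_{2k}^{r_{2k}})=u_1^{r_1}\cdots u_{2k}^{r_{2k}}$.

\begin{corollary}\label{cor:torus}
There are $\epsilon,C>0$, depending only on $k$ and the chosen idempotents, such that if $u_1,\dots,u_{2k}\in U(A)$ and $\|u_iu_j-u_ju_i\|\le\epsilon$ for all $i,j$, then
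\[
\tau(\pi_\sharp(\beta))=\frac1{k!}\Big(\frac i{2\pi}\Big)^k\sum_{\sigma\in S_{2k}}\sgn(\sigma)\,\tau\big(u_{\sigma(1)}\cdots u_{\sigma(2k)}(u_1\cdots u_{2k})^*\big)+\eta,
\]
where $|\eta|\le C\max_{i,j}\|u_iu_j-u_ju_i\|_{k+1}^{k+1}$.
\end{corollary}

On matrix algebras we use the unnormalized trace. Then $\|\cdot\|_p$ is the Schatten norm and the left side above is an integer, so the corollary determines it exactly once $|\eta|<1/2$.

\begin{corollary}\label{cor:schatten}
Let $1\le p<\infty$, and let $\pi_n\colon G\to U(d_n)$ be unital maps such that $\|\pi_n(s)\pi_n(t)-\pi_n(st)\|_p\to0$ for all $s,t\in G$. If $k\ge p$, then for all $h$ and $\zeta$ and every $2k$-cycle $c$ of $Z_h$,
\[
\big\langle\ch_k((\pi_n)_{h,\zeta}),c\big\rangle=0\quad\text{for all large }n .
\]
For every integer $k$ with $1\le k<p$, the conclusion fails for $G=\Z^{2k}$.
\end{corollary}

For the Frobenius norm ($p=2$), therefore, only the terms of degree $0$ and $2$ in \eqref{eq:main} survive.

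\begin{example}\label{ex}
Let $u,v\in U(d)$ be Voiculescu's unitaries \cite{Voi83}, with $uv=e^{2\pi i/d}vu$. Let $u_{2j-1},u_{2j}$ act as $u,v$ on the $j$th factor of $(\C^d)^{\otimes k}$; tensor products of this kind are also used in \cite{DG25}. Then $\|u_iu_j-u_ju_i\|_p\le2\pi d^{k/p-1}$. Corollary~\ref{cor:torus} gives
\[
\pi_\sharp(\beta)=\Big(\frac i{2\pi}\Big)^kd^k\big(1-e^{-2\pi i/d}\big)^k+O(1/d),
\]
so $\pi_\sharp(\beta)=\langle\ch_k(\pi),c_\T\rangle=(-1)^k$ for large $d$.

The terms with $h\ne1$ in \eqref{eq:main} cannot be omitted. Let $G=(\Z^2\times\Z/3)\rtimes\Z/2$, where the involution $w$ exchanges $a_1,a_2$ and inverts the generator $h$ of $\Z/3$. Then $H_{2k}(G,\Q)=0$ for $k\ge1$, while $Z_h=\Z^2\times\Z/3$. Put $\xi=e^{2\pi i/3}$ and $\rho(a_1^ja_2^lh^r)=\xi^ru^jv^l$. For $g\in Z_h$ let $\pi(g)=\rho(g)\oplus\rho(wgw)$, and let $\pi(gw)$ be $\pi(g)$ times the flip of the two summands. For large $d$ this is a quasi-representation of $G$, and
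\[
\sum_{\zeta^3=1}\zeta\,\langle\ch_1(\pi_{h,\zeta}),c_\T\rangle=-\xi+\bar\xi\neq0 .
\]
\end{example}

\section{The Mishchenko line bundle}\label{sec:mish}

\subsection{The push-forward of the line bundle}\label{sub:bundle}
Let $X$ be a finite simplicial complex with vertices $1,\dots,N$, embedded in $\R^N$ by its barycentric coordinates $t=(t_1,\dots,t_N)$. We write $T$ for the diagonal matrix with entries $t_j$.

A principal $G$-bundle over $X$ is given by elements $s_{ij}\in G$, defined when $i$ and $j$ are equal or adjacent, such that $s_{ij}s_{jl}=s_{il}$ whenever $i,j,l$ lie in a common simplex. Let $\cF_X=\{s_{ij}\}$. The classifying map $f\colon X\to BG$ sends a simplex $i_0<\dots<i_n$ to $[s_{i_0i_1}|\cdots|s_{i_{n-1}i_n}]$. Every element of $RK_0(BG)$ has the form $f_*x$ for some such $X$ and some $x\in K_0(X)=KK(C(X),\C)$.

As in \cite[Section~3]{CD13}, the Mishchenko line bundle is given by the idempotent
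\[
e=\big(t_i^{1/2}t_j^{1/2}\otimes s_{ij}\big)_{i,j}\in M_N(C(X))\otimes\C[G],
\]
whose entry at a non-adjacent pair $i\ne j$ is zero. The assembly map is the pairing with its class: $\mu(f_*x)=\langle x,[e]\rangle$ \cite{Kas88,Lan15}.

For $\pi\colon G\to A$, let $U_\pi\in M_N(A)$ have entries $\pi(s_{ij})$ when $s_{ij}$ is defined and $0$ otherwise. The image of $e$ under $\pi$ is $e_\pi=T^{1/2}U_\pi T^{1/2}$. Put $D_\epsilon=\{z\in\C:|z-z^2|\le\epsilon\}$.

\begin{lemma}\label{lem:spec}
Let $U\in M_N(A)$ and let $t$ be a probability vector. Suppose that the principal submatrix of $U$ indexed by the support of $t$ has defect at most $\epsilon$. Then $b=T^{1/2}UT^{1/2}$ satisfies $\|b^2-b\|\le\epsilon$, and the spectrum of $UT$ lies in $D_\epsilon$.
\end{lemma}

\begin{proof}
The $(i,l)$ entry of $b^2-b$ is $t_i^{1/2}t_l^{1/2}\sum_jt_j(u_{ij}u_{jl}-u_{il})$, which has norm at most $\epsilon\, t_i^{1/2}t_l^{1/2}$. The scalar matrix $(t_i^{1/2}t_l^{1/2})$ is a projection, so $\|b^2-b\|\le\epsilon$. Finally, $UT$ and $b$ have the same nonzero spectrum.
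\end{proof}

For an $(\cF_X,\epsilon)$-map $\pi$ with $\epsilon<1/4$ we may therefore define
\[
\ell_\pi=[\chi(e_\pi)]\in K_0(C(X)\otimes A).
\]
It will be important that $e_\pi$ can be replaced by a function that is linear in $t$:
\begin{equation}\label{eq:linear}
\ell_\pi=[\chi(U_\pi T)].
\end{equation}
Indeed, let $y=T^{1/2}$, $y'=U_\pi T^{1/2}$ and $\eta(z)=\chi(z)/z$. The idempotents $\chi(yy')=y\cdot\eta(y'y)y'$ and $\chi(y'y)=\eta(y'y)y'\cdot y$ are equivalent.

\subsection{An index theorem}
The next lemma is essentially \cite[Proposition~2.5]{Dad14}. We use the same symbol for a map on $C(X)$ and for its tensor product with an identity map.

\begin{lemma}\label{lem:qd}
Let $x\in K_0(X)$. There are two asymptotically multiplicative sequences of completely positive contractions $\varphi^0_n,\varphi^1_n\colon C(X)\to M_{d_n}(\C)$ with the following property. If $B$ is a unital $C^*$-algebra and $b\in M_N(C(X)\otimes B)$ satisfies $\|b^2-b\|<1/4$, then
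\[
\limsup_n\|\varphi_n^r(b)^2-\varphi_n^r(b)\|\le\|b^2-b\|\qquad(r=0,1),
\]
and $\langle x,[\chi(b)]\rangle=[\chi(\varphi_n^0(b))]-[\chi(\varphi_n^1(b))]$ in $K_0(B)$ for all large $n$.
\end{lemma}

\begin{proof}
Represent $x$ by two representations $\rho_0,\rho_1$ of $C(X)$ on a separable Hilbert space whose difference takes values in the compact operators $\mathcal K$. Put $b_r=\rho_r(b)$. Then $\langle x,[\chi(b)]\rangle$ is the difference class in $K_0(\mathcal K\otimes B)$ of the pair $(\chi(b_0),\chi(b_1))$.

Representations of $C(X)$ are quasidiagonal, so there are finite rank projections $Q_n$ increasing to $1$ that asymptotically commute with the image of $\rho_0$. They do so with the image of $\rho_1$ as well, because $\rho_1-\rho_0$ is compact. Put $\varphi_n^r=Q_n\rho_r(\cdot)Q_n$. These maps are asymptotically multiplicative on $M_N(C(X)\otimes B)$, which gives the first claim. Moreover,
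\[
\big\|b_r-\big(\varphi_n^r(b)+(1-Q_n)b_0(1-Q_n)\big)\big\|\to0\qquad(r=0,1).
\]
For large $n$, the two linear homotopies given by this approximation consist of elements $y$ with $\|y^2-y\|<1/4$, and they agree modulo $M_N(\mathcal K\otimes B)$. At the end of the homotopies the summands under $1-Q_n$ coincide and cancel.
\end{proof}

The following is a uniform version of the index theorem of \cite{Dad12}. The point is that a single pair of idempotents serves for all $\pi$ with the prescribed defect.

\begin{theorem}\label{thm:index}
Let $x\in K_0(X)$ and $0<\epsilon<1/4$. There are idempotents $q_0,q_1$ representing $\mu(f_*x)$ such that, for every $(\cF_X,\epsilon)$-map $\pi\colon G\to A$, the classes $\pi_\sharp(q_r)$ are defined and
\[
\pi_\sharp(q_0)-\pi_\sharp(q_1)=\langle x,\ell_\pi\rangle\quad\text{in }K_0(A).
\]
\end{theorem}

\begin{proof}
Let $B$ be the universal unital $C^*$-algebra generated by contractions $v(g)$, $g\in G$, subject to $\|v(s)v(t)-v(st)\|\le\epsilon$ for $s,t\in\cF_X$. Then $v$ is an $(\cF_X,\epsilon)$-map, and $\|e_v^2-e_v\|\le\epsilon$ by Lemma~\ref{lem:spec}.

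Write $e=\sum_{s\in\cF_X}b_s\otimes s$ with $b_s\in M_N(C(X))$. With $\varphi_n^r$ as in Lemma~\ref{lem:qd}, put
\[
a_n^r=\sum_s\varphi_n^r(b_s)\otimes s\in M_{Nd_n}(\ell^1(G)).
\]
On this algebra we use the Banach algebra norm $\|\sum m_g\otimes g\|_{\ell^1}=\sum\|m_g\|$. The norms of the $a_n^r$ are bounded. Since $e^2=e$ and the sum is finite, $\|(a_n^r)^2-a_n^r\|_{\ell^1}\to0$. The identity
\[
\chi(a)=a+\big(a-\tfrac12\big)\Big(\big(1-4(a-a^2)\big)^{-1/2}-1\Big)
\]
then shows that $\|\chi(a_n^r)-a_n^r\|_{\ell^1}\to0$. Now $v$ is contractive for this norm and $v(a_n^r)=\varphi_n^r(e_v)$. Hence
\[
\|v(\chi(a_n^r))-\varphi_n^r(e_v)\|\to0 .
\]

Apply Lemma~\ref{lem:qd} to $b=e_v$. We can fix $n$ so large that the formula of that lemma holds, and that every $y$ on the segment from $v(\chi(a_n^r))$ to $\varphi_n^r(e_v)$ satisfies $\|y^2-y\|<1/4$, for $r=0,1$. With $q_r=\chi(a_n^r)$ we obtain
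\[
v_\sharp(q_0)-v_\sharp(q_1)=\langle x,\ell_v\rangle\quad\text{in }K_0(B).
\]
Every $(\cF_X,\epsilon)$-map $\pi$ is the composition of $v$ with a unital $*$-homomorphism $B\to A$. Applying this homomorphism gives the statement for $\pi$. In particular, for the canonical map $G\to C^*(G)$ it says that $q_0,q_1$ represent $\langle x,[e]\rangle=\mu(f_*x)$.
\end{proof}

To pass to other representatives we use a known fact (cf.\ \cite[Lemma~3.3]{Dad12}).

\begin{lemma}\label{lem:indep}
If idempotent matrices $q,q'$ over $\ell^1(G)$ have the same class in $K_0(C^*(G))$, then there are $\cF$ and $\epsilon$ such that $\pi_\sharp(q)=\pi_\sharp(q')$ for all $(\cF,\epsilon)$-representations $\pi$.
\end{lemma}

\begin{proof}
Otherwise there is an asymptotically multiplicative sequence of counterexamples $\pi_n\colon G\to U(A_n)$. It defines a $*$-homomorphism $C^*(G)\to\prod A_n/\bigoplus A_n$. The images of $q$ and $q'$ lift to the idempotents $(\chi(\pi_n(q)))_n$ and $(\chi(\pi_n(q')))_n$. A stable similarity between these images lifts to stable similarities over $A_n$ for all large $n$, which is a contradiction.
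\end{proof}

\section{The Chern character}\label{sec:chern}

We now compute $\tau(\langle x,\ell_\pi\rangle)$. First we write the Chern character forms in terms of a resolvent, and then we integrate them over simplices by expanding at infinity.

\subsection{Resolvent forms}
Let $O$ be a manifold and $a\colon O\to M_N(A)$ a smooth function such that the spectrum of each $a(t)$ misses the line $\re z=1/2$. With $R=(z-a)^{-1}$, define the $2k$-form
\begin{equation}\label{eq:alpha}
\alpha_k(a)=\frac{k!}{(2k)!\,(2\pi i)^{k+1}}\oint\tau\big(R\,(R\,da)^{2k}\big)\,dz .
\end{equation}
The contour lies in $\{\re z>1/2\}$ and encircles the part of the spectrum in this half-plane. We will use repeatedly that $\tau(\vartheta^{2k})=0$ for a matrix-valued $1$-form $\vartheta$ and $k\ge1$, by the trace property. We also record that
\begin{equation}\label{eq:res}
\operatorname*{Res}_{z=1}\frac1{z^{k+1}(z-1)^{k+1}}=(-1)^k\binom{2k}k .
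\end{equation}

\begin{lemma}\label{lem:forms}
The form $\alpha_k(a)$ is closed, and it is cohomologous to $\alpha_k(\chi(a))$. If $P$ is a smooth idempotent-valued function, then
\[
\alpha_k(P)=\frac1{k!}\Big(\frac i{2\pi}\Big)^k\tau\big(P(dP)^{2k}\big).
\]
\end{lemma}

\begin{proof}
On the open subset of $\C\times O$ where $z-a$ is invertible, the form $\vartheta=R\,dz-R\,da$ satisfies $d\vartheta=-\vartheta^2$. Hence
\[
\tau(\vartheta^{2k+1})=(2k+1)\,dz\wedge\tau\big(R(R\,da)^{2k}\big)-\tau\big((R\,da)^{2k+1}\big)
\]
is closed. Taking the component of its differential that contains $dz$, we get
\[
(2k+1)\,d_O\,\tau\big(R(R\,da)^{2k}\big)=-\partial_z\,\tau\big((R\,da)^{2k+1}\big).
\]
The right side integrates to zero over a closed contour, so $\alpha_k(a)$ is closed.

By the spectral mapping theorem, the spectrum of $(1-s)a+s\chi(a)$ misses the line for $0\le s\le1$. Closedness on $O\times[0,1]$ gives the second claim.

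For an idempotent $P$ we have $R=P/(z-1)+(1-P)/z$ and $P\,dP=dP\,(1-P)$. Therefore $(R\,dP)^2=(dP)^2/(z(z-1))$, and for $k\ge1$
\[
\tau\big(R(R\,dP)^{2k}\big)=\frac{\tau(P(dP)^{2k})}{z^{k+1}(z-1)^{k+1}} .
\]
Now apply \eqref{eq:res}. The case $k=0$ is immediate.
\end{proof}

\begin{lemma}\label{lem:pairing}
Let $X\subset\R^N$ be a finite complex, let $x\in K_0(X)$, and let $c_k$ be simplicial cycles representing $\ch x$. If $P$ is a smooth function on a neighborhood of $X$ whose values are idempotent matrices over $A$, then
\[
\tau\big(\langle x,[P|_X]\rangle\big)=\sum_k\int_{c_k}\alpha_k(P).
\]
\end{lemma}

\begin{proof}
Continuous idempotent-valued functions on $X$, and homotopies between them, can be made smooth near $X$ by polynomial approximation and functional calculus. By Lemma~\ref{lem:forms}, the right side is thus an additive function of $[P|_X]\in K_0(C(X)\otimes A)$, as is the left side. For $A=\C$ the two agree by Chern-Weil theory and the normalization of $\ch x$. For $A=C(\T)$ the trace is a finite measure, and the equality follows by integrating the previous case.

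In general, the K\"unneth theorem \cite{Sch82} says that $K_0(C(X)\otimes A)\otimes\Q$ is spanned by products of classes in $K^j(X)$ and $K_j(A)$, for $j=0,1$. Every projection or unitary in $M_r(A)$ is the image of a projection or unitary under a $*$-homomorphism $C(\T)\to M_r(A)$. So the general case reduces to $A=C(\T)$.
\end{proof}

\subsection{Integration over a simplex}
For $\rho<1/4$ the set $D_\rho$ has two components, containing $0$ and $1$ respectively. The map $z\mapsto z-z^2$ sends each of them bijectively onto the closed disc of radius $\rho$. Let $\cC_0$ and $\cC_1$ be their positively oriented boundaries. We orient a simplex with vertices $0,\dots,n$ by the form $dt=dt_1\cdots dt_n$.

\begin{proposition}\label{prop:loops}
Let $n=2k$, and let $U=(u_{ij})_{0\le i,j\le n}$ have defect at most $\epsilon$, where $\epsilon<\rho<1/4$. The limit \eqref{eq:ch} exists, and the error at stage $L$ is $O(L(4\rho)^L)$. With $V=(z-UT)^{-1}U$ and
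\[
S(z,t)=\sum_{\sigma\in S_{n+1}}\sgn(\sigma)\,\tau\big(V_{\sigma(0)\sigma(1)}V_{\sigma(1)\sigma(2)}\cdots V_{\sigma(n)\sigma(0)}\big),
\]
we have
\begin{equation}\label{eq:closed}
\ch_k(U)=\frac{k!}{(2k+1)!\,(2\pi i)^{k+1}}\oint_{\cC_1}\int_{\Delta^n}S(z,t)\,dt\,\frac{dz}z .
\end{equation}
Moreover, if $U$ is a principal submatrix of a matrix $\widetilde U\in M_N(A)$, and $\Delta$ is the corresponding face of the standard simplex in $\R^N$, then
\begin{equation}\label{eq:integral}
\ch_k(U)=\int_\Delta\alpha_k(\widetilde UT).
\end{equation}
\end{proposition}

\begin{proof}
Label the vertices of $\Delta$ by $0,\dots,n$. Put $a=\widetilde UT$, $R=(z-a)^{-1}$ and $\widetilde V=R\widetilde U$. By Lemma~\ref{lem:spec}, $R$ is defined for $t\in\Delta$ and $z$ in the connected set $\C\setminus D_\epsilon$. We have $zR=1+\widetilde VT$ and $R\,da=\widetilde V\,dT$, so
\[
z\,\tau\big(R(R\,da)^n\big)=\tau\big(\widetilde VT(\widetilde V\,dT)^n\big)+\tau\big((\widetilde V\,dT)^n\big).
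\]
The last term vanishes if $k\ge1$. If $k=0$ it is a constant, and it does not contribute to \eqref{eq:alpha} because $\cC_1$ does not encircle $0$.

On $\Delta$, both $t_j$ and $dt_j$ vanish unless $j$ is a vertex of $\Delta$. The expansion $\widetilde V=\sum_{b\ge0}z^{-b-1}(\widetilde UT)^b\widetilde U$ shows that $\widetilde V_{ij}=V_{ij}$ for vertices $i,j$ of $\Delta$, first for large $z$ and then for all $z\notin D_\epsilon$. Thus, on $\Delta$,
\[
\tau\big(\widetilde VT(\widetilde V\,dT)^n\big)=\sum_{j_0,\dots,j_n=0}^n\tau\big(V_{j_0j_1}\cdots V_{j_nj_0}\big)\,t_{j_0}\,dt_{j_1}\cdots dt_{j_n}.
\]
The trace is invariant under cyclic permutations of $(j_0,\dots,j_n)$, so we may replace the form next to it by its cyclic average. Because $n$ is even, this average is
\[
\frac1{n+1}\sum_{r=0}^n(-1)^rt_{j_r}\,dt_{j_0}\cdots\widehat{dt_{j_r}}\cdots dt_{j_n}=\frac{\sgn(j_0,\dots,j_n)}{n+1}\,dt .
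\]
Therefore
\begin{equation}\label{eq:F}
\int_\Delta\alpha_k(a)=\frac{k!}{(2k)!\,(2\pi i)^{k+1}}\oint_{\cC_1}F(z)\,dz,\qquad F(z)=\frac1{(n+1)z}\int_{\Delta}S(z,t)\,dt .
\end{equation}
This is the right side of \eqref{eq:closed}. It remains to identify it with \eqref{eq:ch}.

The function $F$ is holomorphic on $\C\setminus D_\epsilon$. We claim that for large $z$
\begin{equation}\label{eq:laurent}
F(z)=\sum_{m\ge1}W_m(U)\,z^{-m-1}.
\end{equation}
Substitute the series
\[
V_{ij}=\sum_{b\ge0}z^{-b-1}\sum_{l_1,\dots,l_b}t_{l_1}\cdots t_{l_b}\,u_{il_1}u_{l_1l_2}\cdots u_{l_bj}
\]
into $S$. The coefficient of $z^{-m}$ is a sum over words $\gamma=(i_1,\dots,i_m)$ with marked positions $1=r_0<r_1<\dots<r_n$, of the terms
\[
\sgn(i_{r_0},\dots,i_{r_n})\;\tau(u_{i_1i_2}\cdots u_{i_mi_1})\;\prod_jt_j^{m_j-1}.
\]
A cyclic permutation of $n+1$ letters is even, so these terms are unchanged when a marked word is rotated. We may therefore drop the condition $r_0=1$ if we multiply by $(n+1)/m$. The sum over the markings then produces $\sg(\gamma)$. Since
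\[
\int_\Delta\prod_jt_j^{m_j-1}\,dt=\frac{(m_0-1)!\cdots(m_n-1)!}{(m-1)!},
\]
we obtain \eqref{eq:laurent}.

Finally, consider the polynomials
\[
\chi_L(z)=\frac{(2L+1)!}{(L!)^2}\int_0^z(s-s^2)^L\,ds=\frac{(2L+1)!}{(L!)^2}\sum_{r=0}^L\frac{(-1)^r}{L+r+1}\binom Lrz^{L+r+1}.
\]
They satisfy $\chi_L(0)=0$, $\chi_L(1)=1$, and $|\chi_L'|\le(2L+1)(4\rho)^L$ on $D_\rho$. Hence $\chi_L-\chi=O(L(4\rho)^L)$ uniformly on $D_\rho$. By \eqref{eq:laurent} and Cauchy's theorem, the expression under the limit in \eqref{eq:ch} equals
\[
\frac1{2\pi i}\oint_{\cC_0+\cC_1}\chi_L(z)F(z)\,dz .
\]
This converges to $\frac1{2\pi i}\oint_{\cC_1}F(z)\,dz$ at the stated rate. Comparison with \eqref{eq:F} finishes the proof.
\end{proof}

Write $U^{(j)}$ for the matrix obtained from $U$ by deleting row and column $j$.

\begin{lemma}\label{lem:cocycle}
If $U=(u_{ij})_{0\le i,j\le2k+1}$ has defect less than $1/4$, then $\sum_j(-1)^j\ch_k(U^{(j)})=0$. Consequently $\langle\ch_k(\pi),\partial b\rangle=0$ whenever $\cF$ supports the $(2k+1)$-chain $b$ and $\pi$ is an $(\cF,\epsilon)$-map with $\epsilon<1/4$.
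\end{lemma}

\begin{proof}
Apply Stokes' theorem to the closed form $\alpha_k(UT)$ on $\Delta^{2k+1}$, and use \eqref{eq:integral}. The matrices attached to the faces of a simplex of the bar complex are the submatrices $U^{(j)}$ of the matrix attached to that simplex.
\end{proof}

\begin{theorem}\label{thm:chern}
In the setting of Section~\ref{sub:bundle}, let $x\in K_0(X)$ and let $c_k$ be simplicial cycles representing $\ch x$. For every $(\cF_X,\epsilon)$-map $\pi\colon G\to A$ with $\epsilon<1/4$,
\[
\tau\big(\langle x,\ell_\pi\rangle\big)=\sum_k\langle\ch_k(\pi),f_*c_k\rangle .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:spec} and upper semicontinuity of the spectrum, the spectrum of $a=U_\pi T$ misses the line $\re z=1/2$ on a neighborhood of $X$ in $\R^N$. By \eqref{eq:linear} and Lemmas~\ref{lem:pairing} and~\ref{lem:forms},
\[
\tau\big(\langle x,\ell_\pi\rangle\big)=\sum_k\int_{c_k}\alpha_k(\chi(a))=\sum_k\int_{c_k}\alpha_k(a).
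\]
The submatrix of $U_\pi$ indexed by a simplex $i_0<\dots<i_{2k}$ is exactly the matrix attached to $[s_{i_0i_1}|\cdots|s_{i_{2k-1}i_{2k}}]$. So the theorem follows from \eqref{eq:integral}.
\end{proof}

\section{The leading term}\label{sec:leading}

In this section $n=2k\ge2$. For a matrix $U=(u_{ij})$ write $\omega_{ijl}=u_{ij}u_{jl}-u_{il}$. If $U$ has size $n+1$, put
\[
\phi(U)=\tau\big(\omega_{012}\,\omega_{234}\cdots\omega_{n-2,n-1,n}\,u_{0n}^*\big),
\]
and let $U^\sigma=(u_{\sigma(i)\sigma(j)})$ for $\sigma\in S_{n+1}$.

\begin{lemma}\label{lem:local}
There is a constant $C_k$, depending only on $k$, with the following property. Let $U$ have unitary entries and defect at most $1/5$, and let $\delta=\max\|\omega_{ijl}\|_{k+1}$.
\begin{enumerate}
\item If $U$ has size $n+2$, then $\big|\sum_j(-1)^j\phi(U^{(j)})\big|\le C_k\delta^{k+1}$.
\item If $U$ has size $n+1$, then
\[
\Big|\ch_k(U)-\frac1{k!}\Big(\frac i{2\pi}\Big)^k\frac1{(n+1)!}\sum_{\sigma}\sgn(\sigma)\,\phi(U^\sigma)\Big|\le C_k\delta^{k+1}.
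\]
\end{enumerate}
\end{lemma}

\begin{proof}
None of these quantities changes if we replace $u_{ij}$ by $u_{0i}u_{ij}u_{0j}^*=1+\omega_{0ij}u_{0j}^*$. So we may assume that $U=J+\nu$, where all entries of $J$ are $1$, $\|\nu_{ij}\|\le1/5$ and $\|\nu_{ij}\|_{k+1}\le\delta$.

Write $\equiv$ for equality up to $\delta^{k+1}$ times a constant depending only on $k$. By H\"older's inequality, the trace of a product is $\equiv0$ if at least $k+1$ of its factors are entries of $\nu$ and the other factors are bounded by such constants.

We have $\omega_{ijl}=\theta_{ijl}+\nu_{ij}\nu_{jl}$, where $\theta_{ijl}=\nu_{jl}-\nu_{il}+\nu_{ij}$ is the simplicial coboundary of $\nu$. Hence
\begin{equation}\label{eq:cup}
\phi(U)\equiv\tau\big(\theta_{012}\,\theta_{234}\cdots\theta_{n-2,n-1,n}\big),
\end{equation}
and likewise for any other $(n+1)$-tuple of indices. The right side is the trace of a cup power of a cocycle, so it is a cocycle. This proves (1).

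To prove (2), we compare both terms with
\[
\Psi=\sum_{\sigma\in S_{n+1}}\sgn(\sigma)\,\tau\big(\nu_{\sigma(1)\sigma(2)}\nu_{\sigma(3)\sigma(4)}\cdots\nu_{\sigma(n-1)\sigma(n)}\big).
\]
We use the following observation twice. If an expression in $\sigma(0),\dots,\sigma(n)$ does not involve two of these arguments, then its signed sum over $\sigma$ is zero.

Expanding \eqref{eq:cup} amounts to choosing one edge in each of the $k$ triangles $(0,1,2)$, $(2,3,4),\dots$. By the observation, only choices of pairwise disjoint edges survive the signed sum. Such a choice omits exactly one position $r$. Each $r\in\{0,\dots,n\}$ arises from exactly one choice, which pairs the remaining positions in increasing order and carries the sign $(-1)^r$. Each of these $n+1$ terms contributes $\Psi$, so
\begin{equation}\label{eq:alt}
\frac1{(n+1)!}\sum_\sigma\sgn(\sigma)\,\phi(U^\sigma)\equiv\frac{\Psi}{n!}.
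\end{equation}

Next we use \eqref{eq:closed} with $\rho=2/9$. In the norm $\max_i\sum_j\|a_{ij}\|$, the matrix $a=UT$ satisfies $\|a\|\le1$ and $\|a^2-a\|\le1/5$. The identity $(z-a)(1-z-a)=(z-z^2)-(a-a^2)$ therefore bounds $R=(z-a)^{-1}$ on $\cC_1\times\Delta^n$ by an absolute constant. Since $JTJ=J$,
\[
R_0=(z-JT)^{-1}=\frac1z\Big(1+\frac{JT}{z-1}\Big),\qquad R_0'=(z-TJ)^{-1}=\frac1z\Big(1+\frac{TJ}{z-1}\Big).
\]
We have $V-JR_0'=R\,\big(U(z-TJ)-(z-UT)J\big)R_0'=zR\nu R_0'$ and $R=R_0+R\nu TR_0$. Thus
\[
V=\frac J{z-1}+zR_0\nu R_0'+V'',\qquad V''=zR\,\nu\,TR_0\,\nu\,R_0' .
\]
The $(i,j)$ entry of the middle term is $z^{-1}\nu_{ij}+y_i+y'_j$, where $y_i$ and $y'_j$ are linear in $\nu$ and depend only on the index shown.

Expand $S(z,t)$ accordingly. By the observation, a term with fewer than $k$ factors different from $1/(z-1)$ has signed sum zero. A term with more than $k$ such factors is $\equiv0$, and so is a term with $k$ such factors one of which comes from $V''$. The remaining terms survive only if all $k$ factors are entries of $z^{-1}\nu$, placed on pairwise disjoint edges of the $(n+1)$-cycle. There are $n+1$ such placements, and they are rotations of one another. Hence
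\[
S(z,t)\equiv\frac{(n+1)\,\Psi}{z^k(z-1)^{k+1}}
\]
uniformly on $\cC_1\times\Delta^n$. As $\int_{\Delta^n}dt=1/n!$, formulas \eqref{eq:closed} and \eqref{eq:res} give
\begin{equation}\label{eq:psi}
\ch_k(U)\equiv\frac1{k!}\Big(\frac i{2\pi}\Big)^k\frac\Psi{n!}.
\end{equation}
Together with \eqref{eq:alt}, this proves (2).
\end{proof}

In degree two the cochain can be summed exactly.

\begin{proposition}\label{prop:log}
Let $U$ be a $3\times3$ matrix of defect less than $1/4$ with unitary entries, such that $u_{ii}=1$ and $u_{ji}=u_{ij}^*$. Then
\[
\ch_1(U)=-\frac1{2\pi i}\,\tau\big(\log(u_{01}u_{12}u_{20})\big).
\]
\end{proposition}

\begin{proof}
Put $w=u_{01}u_{12}u_{20}$. After the substitution used in the previous proof, $u_{12}=w$, $u_{21}=w^*$, and all other entries are $1$. By \eqref{eq:closed}, $\ch_1(U)=\tau(\psi(w))$, where $\psi$ is the continuous function on the arc $\{w\in\T:|w-1|<1/4\}$ that gives $\ch_1$ when $A=\C$. By \eqref{eq:psi},
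\[
\psi(w)=\frac i{4\pi}(w-\bar w)+O(|w-1|^2).
\]
Apply Lemma~\ref{lem:cocycle} to the Hermitian $4\times4$ scalar matrix with $u_{12}=w$, $u_{23}=w'$, and all other entries on or above the diagonal equal to $1$. This gives $\psi(ww')=\psi(w)+\psi(w')$ whenever $w$, $w'$ and $ww'$ lie in the arc. So $\psi$ is a multiple of $\log$, and the expansion above shows that $\psi=\frac i{2\pi}\log$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (2). Write $x=f_*x'$ with $x'\in K_0(X)$ as in Section~\ref{sub:bundle}, and let $c_k'$ be simplicial cycles representing $\ch x'$. Then $c_k-f_*c'_k=\partial b_k$ for some chains $b_k$, almost all zero. Let $\cF$ be a finite set that contains $\cF_X$ and supports all $b_k$ and $c_k$. Let $q_0,q_1$ be given by Theorem~\ref{thm:index}. For an $(\cF,\epsilon)$-map $\pi$, that theorem, Theorem~\ref{thm:chern} and Lemma~\ref{lem:cocycle} give
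\[
\tau\big(\pi_\sharp(q_0)-\pi_\sharp(q_1)\big)=\tau\big(\langle x',\ell_\pi\rangle\big)=\sum_k\langle\ch_k(\pi),f_*c_k'\rangle=\sum_k\langle\ch_k(\pi),c_k\rangle .
\]

We turn to (1). Let $(x_h)$ correspond to $x$ under \eqref{eq:deloc}. Write $x_h=\sum_ja_{h,j}\,x_{h,j}$, a finite sum with $a_{h,j}\in\C$ and $x_{h,j}\in RK_0(BZ_h)$. Choose cycles $c_{h,j,k}$ representing $\ch x_{h,j}$. Part (2), applied to $Z_h$ and $x_{h,j}$ with $\epsilon=1/5$, provides idempotents $q_0^{h,j},q_1^{h,j}$ and a finite set $\cF_{h,j}\subset Z_h$.

For $s,t\in Z_h$ we have
\[
\pi_{h,\zeta}(s)\pi_{h,\zeta}(t)-\pi_{h,\zeta}(st)=\frac1{|h|^2}\sum_{r,r'}\zeta^{-r-r'}\omega(h^rs,h^{r'}t).
\]
So $\pi_{h,\zeta}$ is an $(\cF_{h,j},1/5)$-map as soon as $\cF\supset\langle h\rangle\cF_{h,j}$ and $\epsilon\le1/5$. Its linear extension is $\pi\circ\iota_{h,\zeta}$. Let $y_{h,j,\zeta}$ be the formal difference of the idempotents $\iota_{h,\zeta}(q_0^{h,j})$ and $\iota_{h,\zeta}(q_1^{h,j})$. By \eqref{eq:free},
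\begin{equation}\label{eq:piece}
\tau\big(\pi_\sharp(y_{h,j,\zeta})\big)=\sum_k\langle\ch_k(\pi_{h,\zeta}),c_{h,j,k}\rangle .
\end{equation}

By \eqref{eq:nat}, the relation
\[
[q_0]-[q_1]=\sum_{h,j,\zeta}\zeta\,a_{h,j}\,[y_{h,j,\zeta}]
\]
holds in $K_0(C^*(G))\otimes\C$. Since $\C$ is flat over $\Z$, it is a complex linear combination of finitely many relations with integer coefficients, among the same classes, that hold in $K_0(C^*(G))$. Apply Lemma~\ref{lem:indep} to each of these. For $\cF$ large and $\epsilon$ small we get
\[
\tau\big(\pi_\sharp(q_0)-\pi_\sharp(q_1)\big)=\sum_{h,j,\zeta}\zeta\,a_{h,j}\,\tau\big(\pi_\sharp(y_{h,j,\zeta})\big).
\]
Now substitute \eqref{eq:piece}. The cycles $\sum_ja_{h,j}c_{h,j,k}$ and $c_{h,k}$ are homologous. After enlarging $\cF$ once more, Lemma~\ref{lem:cocycle} allows us to replace the first by the second, and we obtain \eqref{eq:main}.
\end{proof}

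\begin{proof}[Proof of Theorem~\ref{thm:leading}]
Identify $[g_1|\cdots|g_n]$ with the $G$-orbit of $(\bar g_0,\dots,\bar g_n)$. The map
\[
\Alt(\bar g_0,\dots,\bar g_n)=\frac1{(n+1)!}\sum_\sigma\sgn(\sigma)\,(\bar g_{\sigma(0)},\dots,\bar g_{\sigma(n)})
\]
is an equivariant chain map of the standard free resolution of $\C$, and it is the identity in degree zero. So it induces the identity on homology, and $\Alt c-c=\partial b$ for some chain $b$. Let $\cF$ support $b$ and $c$.

If $U$ is the matrix attached to a $2k$-simplex, then the value of $\Phi_k(\pi)$ on that simplex is $\phi(U)$. By Lemma~\ref{lem:local}(2), $\langle\ch_k(\pi),c\rangle$ equals $\frac1{k!}(\frac i{2\pi})^k\langle\Phi_k(\pi),\Alt c\rangle$ up to an error of the stated size. By Lemma~\ref{lem:local}(1), $\langle\Phi_k(\pi),\partial b\rangle$ is also of that size. This proves the first inequality. The second follows from it, by H\"older's inequality for $\Phi_k(\pi)$ and the bound $\|\omega(s,t)\|_{k+1}^{k+1}\le\|\omega(s,t)\|_k^k$.
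\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
For fixed $s,t$, the element $\omega(s,t)$ is a sum of a fixed number of commutators $u_iu_j-u_ju_i$, each multiplied on both sides by unitaries. So Theorems~\ref{thm:main} and~\ref{thm:leading} apply when $\epsilon$ is small, and the error term has the stated form. Since $\omega(a_i,a_j)-\omega(a_j,a_i)=u_iu_j-u_ju_i$, both
\[
\sum_\sigma\sgn(\sigma)\prod_{j=1}^k\omega(a_{\sigma(2j-1)},a_{\sigma(2j)})\qquad\text{and}\qquad\sum_\sigma\sgn(\sigma)\,u_{\sigma(1)}\cdots u_{\sigma(2k)}
\]
are equal to $2^{-k}\sum_\sigma\sgn(\sigma)\prod_{j=1}^k\big(u_{\sigma(2j-1)}u_{\sigma(2j)}-u_{\sigma(2j)}u_{\sigma(2j-1)}\big)$. This identifies $\langle\Phi_k(\pi),c_\T\rangle$ with the sum in the statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schatten}]
By linearity we may assume that $c$ has integer coefficients. Then $m[c]=\ch x$ for some integer $m\ge1$ and some $x\in RK_0(BZ_h)$. By Theorem~\ref{thm:main}(2), there is a finite set $\cF\subset Z_h$ such that
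\begin{equation}\label{eq:integer}
m\,\langle\ch_k(\rho),c\rangle\in\Z\quad\text{for every $(\cF,1/5)$-map }\rho\colon Z_h\to M_d(\C).
\end{equation}

For bounded sequences of matrices write $y_n\sim y_n'$ if $\|y_n-y_n'\|_p\to0$. This relation respects products and adjoints, and it implies $\|y_n-y_n'\|\to0$. For $a,b\in\C[G]$ we have $\pi_n(ab)\sim\pi_n(a)\pi_n(b)$ and $\pi_n(a^*)\sim\pi_n(a)^*$.

Put $E=E_{h,\zeta}$, and let $P_n$ be the spectral projection of $\re\pi_n(E)$ for the interval $(1/2,\infty)$. Since $|\chi(t)-t|\le2|t^2-t|$ for real $t$, we have $P_n\sim\pi_n(E)$. For $g\in Z_h$, the matrix $y_n=P_n\pi_n(g)P_n$ satisfies $y_n\sim\pi_n(Eg)$ and $y_n^*y_n\sim P_n$. Write $y_n=\rho_n(g)|y_n|$ with $\rho_n(g)$ a unitary of $P_nM_{d_n}(\C)P_n$. Then $\|\rho_n(g)-y_n\|_p\le\|P_n-y_n^*y_n\|_p$, so $\rho_n(g)\sim\pi_n(Eg)$.

Thus the $\rho_n$ are unital, unitary-valued maps into the corners. Their defects tend to zero in $\|\cdot\|_p$, and hence in $\|\cdot\|_k$ because $k\ge p$. Theorem~\ref{thm:leading} gives $\langle\ch_k(\rho_n),c\rangle\to0$, and by \eqref{eq:integer} this number is zero for large $n$. For large $n$ the segment from $\rho_n$ to $(\pi_n)_{h,\zeta}$ consists of $(\cF,1/5)$-maps. The pairing with $c$ is continuous along it by \eqref{eq:closed}, and therefore constant by \eqref{eq:integer}. This proves the vanishing statement.

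If $k<p$, the tensor products of Example~\ref{ex} have defects tending to zero in $\|\cdot\|_p$ as $d\to\infty$, while $\langle\ch_k(\pi),c_\T\rangle=(-1)^k$ for large $d$.
\end{proof}

\begin{thebibliography}{WWY26}

\bibitem[BCH94]{BCH94} P.~Baum, A.~Connes and N.~Higson, \emph{Classifying space for proper actions and $K$-theory of group $C^*$-algebras}, Contemp. Math. \textbf{167} (1994), 240--291.

\bibitem[CD13]{CD13} J.~R. Carri\'on and M.~Dadarlat, \emph{Quasi-representations of surface groups}, J. Lond. Math. Soc. (2) \textbf{88} (2013), 501--522.

\bibitem[CGM90]{CGM90} A.~Connes, M.~Gromov and H.~Moscovici, \emph{Conjecture de Novikov et fibr\'es presque plats}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{310} (1990), 273--277.

\bibitem[Dad12]{Dad12} M.~Dadarlat, \emph{Group quasi-representations and index theory}, J. Topol. Anal. \textbf{4} (2012), 297--319.

\bibitem[Dad14]{Dad14} M.~Dadarlat, \emph{Group quasi-representations and almost flat bundles}, J. Noncommut. Geom. \textbf{8} (2014), 163--178.

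\bibitem[Dad22]{Dad22} M.~Dadarlat, \emph{Quasi-representations of groups and two-homology}, Comm. Math. Phys. \textbf{393} (2022); arXiv:2111.05755.

\bibitem[DG25]{DG25} M.~Dadarlat and F.~Glebe, \emph{On Chern classes of almost representations}, arXiv:2509.23950.

\bibitem[Dup76]{Dup76} J.~L. Dupont, \emph{Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology \textbf{15} (1976), 233--245.

\bibitem[EL91]{EL91} R.~Exel and T.~A. Loring, \emph{Invariants of almost commuting unitaries}, J. Funct. Anal. \textbf{95} (1991), 364--376.

\bibitem[HS84]{HS84} P.~de la Harpe and G.~Skandalis, \emph{D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach}, Ann. Inst. Fourier \textbf{34} (1984), 241--260.

\bibitem[HH75]{HH75} J.~W. Helton and R.~E. Howe, \emph{Traces of commutators of integral operators}, Acta Math. \textbf{135} (1975), 271--305.

\bibitem[Igu04]{Igu04} K.~Igusa, \emph{Combinatorial Miller-Morita-Mumford classes and Witten cycles}, Algebr. Geom. Topol. \textbf{4} (2004), 473--520.

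\bibitem[Kas88]{Kas88} G.~G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem[Laf02]{Laf02} V.~Lafforgue, \emph{$K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum-Connes}, Invent. Math. \textbf{149} (2002), 1--95.

\bibitem[Lan15]{Lan15} M.~Land, \emph{The analytical assembly map and index theory}, J. Noncommut. Geom. \textbf{9} (2015), 603--619.

\bibitem[L\"uc02]{Luc02} W.~L\"uck, \emph{Chern characters for proper equivariant homology theories and applications to $K$- and $L$-theory}, J. Reine Angew. Math. \textbf{543} (2002), 193--234.

\bibitem[Mat04]{Mat04} M.~Matthey, \emph{The Baum-Connes assembly map, delocalization and the Chern character}, Adv. Math. \textbf{183} (2004), 316--379.

\bibitem[MS16]{MS16} N.~Mn\"ev and G.~Sharygin, \emph{On local combinatorial formulas for Chern classes of triangulated circle bundle}, arXiv:1608.04708.

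\bibitem[PS90]{PS90} A.~V. Phillips and D.~A. Stone, \emph{The computation of characteristic classes of lattice gauge fields}, Comm. Math. Phys. \textbf{131} (1990), 255--282.

\bibitem[Qui88]{Qui88} D.~Quillen, \emph{Algebra cochains and cyclic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{68} (1988), 139--174.

\bibitem[Sch82]{Sch82} C.~Schochet, \emph{Topological methods for $C^*$-algebras II: geometric resolutions and the K\"unneth formula}, Pacific J. Math. \textbf{98} (1982), 443--458.

\bibitem[Val03]{Val03} A.~Valette, \emph{On the Baum-Connes assembly map for discrete groups}, in: G.~Mislin and A.~Valette, Proper group actions and the Baum-Connes conjecture, Birkh\"auser, 2003.

\bibitem[Voi83]{Voi83} D.~Voiculescu, \emph{Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) \textbf{45} (1983), 429--431.

\bibitem[WWY26]{WWY26} S.~Weinberger, J.~Wu and G.~Yu, preprint, 2026; cited as described in \cite[Section~1.1]{Wil26}.

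\bibitem[Wil26]{Wil26} R.~Willett, \emph{An Atiyah-Segal homomorphism for approximate representations of infinite groups, and almost multiplicative ucp maps}, arXiv:2610.24252.

\end{thebibliography}

\end{document}
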